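# Gaussian beams and the special unipotent representations of real classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbasch, Ma, Sun and Zhu proved that the special unipotent representations of a real classical group attached to an orbit of good parity are exactly certain explicit iterated theta lifts, and that they are unitary. We give a much shorter proof. To show that the lifts are nonzero and pairwise inequivalent, we evaluate a matrix coefficient integral on coherent states, where it tends to a positive Gaussian integral. Irreducibility follows from a doubling argument. No associated cycles, wave front cycles or Hodge modules are used. As in the original proof, exhaustion follows by comparison with a known count.

## 1. Introduction

Arthur and Adams–Barbasch–Vogan [ABV] conjectured that special unipotent representations are unitary. For real classical groups, Barbasch, Ma, Sun and Zhu proved this in two papers. The first [BMSZ1] counts the representations and reduces the problem to good parity. The main theorem of the second ([BMSZ2, Theorem 2.4], Theorem 1 below) constructs and classifies them and proves their unitarity. It is an input to the recent proof that all real Arthur packets are unitary [AIMV].

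**Previous proofs.** The proof in [BMSZ2] computes the associated cycle of every lift. An upper bound comes from the scheme-theoretic geometry of moment maps. A matching lower bound comes from double theta lifts, the structure of degenerate principal series, wave front cycles of induced representations, and the Schmid–Vilonen theorem. A calculus of marked Young diagrams then separates the representations. To my knowledge this is the only proof of the full theorem.

Parts of it have other proofs. For quasi-split orthogonal and symplectic groups, unitarity follows from Arthur's endoscopic classification and [AAM]. Davis and Mason-Brown [DM] give a unitarity criterion using mixed Hodge modules. Yu [Yu] combines it with deformation quantization, Lusztig's special pieces and the count of [BMSZ1] to treat quasi-distinguished orbits. His method also covers exceptional groups.

**What is new.** We prove Theorem 1 in full. The associated cycle computation ([BMSZ2, §§4, 7–11 and the appendix]) is replaced by two arguments.

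1. *Gaussian beams lift* (Theorem 5). If a representation contains vectors whose matrix coefficients are asymptotically Gaussian, so does its theta lift, provided one form embeds in another. This proves nonvanishing. Applied one step further up, it also separates the lifts.
2. *The full lift is irreducible or zero* (Proposition 3). This uses the infinitesimal character and no information about multiplicities.

We keep the positivity argument of [BMSZ2, §6] and write it out in Proposition 4. No result proved in [BMSZ2] is assumed. From [BMSZ1] we quote the parameters, their elementary combinatorics, an upper bound for the number of representations, and the reduction to good parity. The original proof quotes the same inputs. We neither need nor reprove the separate formula for associated cycles.

The link between moment maps and nonvanishing goes back to Przebinda [Pr1] and He [He]. Beams are a simple relative of the microlocalized vectors of Nelson and Venkatesh [NV]. The doubling argument and the use of non-occurrence of characters are modelled on Kudla–Rallis [KR] and Gan–Takeda [GT]. For irreducibility of full lifts over $p$-adic fields, see [CZ].

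## 2. The theorem and the quoted results

Representations of reductive groups are Casselman–Wallach representations, and maps between them are continuous. An irreducible $\pi$ *occurs* in a smooth representation $\omega$ if there is a nonzero intertwining map $\omega\to\pi$.

### 2.1. Groups and orbits

A *space* $V$ is a vector space over $\mathbb D=\mathbb R$ or $\mathbb H$ with a nondegenerate $\epsilon$-Hermitian form. Write $V^-$ for $V$ with the form negated. Dimensions, ranks and signatures of forms are counted over $\mathbb D$.

Let $G$ be the isometry group of $V$, or its metaplectic cover in type $\widetilde C$, and let $\mathfrak g$ be its real Lie algebra. The complex isometry group $G_{\mathbb C}$ is $\mathrm O_N(\mathbb C)$ or $\mathrm{Sp}_N(\mathbb C)$, and we put $\eta=1$ or $\eta=-1$ accordingly. An orbit of *good parity* is a partition $\check{\mathcal O}=(r_1\ge r_2\ge\cdots)$ as in the following table.

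| type $\star$ | $\mathbb D,\ \epsilon$ | $G$ | $\eta$ | $\sum r_i$ | nonzero $r_i$ | dual type $\star'$ |
|---|---|---|---|---|---|---|
| $B$ | $\mathbb R,+$ | $\mathrm O(p,q)$, $N=p+q$ odd | $1$ | $N-1$ | even | $\widetilde C$ |
| $D$ | $\mathbb R,+$ | $\mathrm O(p,q)$, $N=p+q$ even | $1$ | $N$ | odd | $C$ |
| $C$ | $\mathbb R,-$ | $\mathrm{Sp}_N(\mathbb R)$ | $-1$ | $N+1$ | odd | $D$ |
| $\widetilde C$ | $\mathbb R,-$ | $\widetilde{\mathrm{Sp}}_N(\mathbb R)$ | $-1$ | $N$ | even | $B$ |
| $C^*$ | $\mathbb H,+$ | $\mathrm{Sp}(p,q)$, $N=2p+2q$ | $-1$ | $N+1$ | odd | $D^*$ |
| $D^*$ | $\mathbb H,-$ | $\mathrm O^*(N)$ | $1$ | $N$ | odd | $C^*$ |

If $\check{\mathcal O}\neq\emptyset$, then $\check{\mathcal O}'=(r_2,r_3,\dots)$ has good parity for $\star'$. Primes will refer to $\check{\mathcal O}'$, and double primes to $(r_3,r_4,\dots)$. The table gives
$$N-N'=r_1+\eta. \tag{1}$$

The strings $\frac{r_i-1}2,\frac{r_i-3}2,\dots,\frac{1-r_i}2$ define a character $\chi_{\check{\mathcal O}}$ of $U(\mathfrak g_{\mathbb C})^{G_{\mathbb C}}$. Let $I_{\check{\mathcal O}}$ be the maximal $G_{\mathbb C}$-stable ideal with this infinitesimal character. The set $\mathrm{Unip}_{\check{\mathcal O}}(G)$ consists of the irreducible representations killed by $I_{\check{\mathcal O}}$, required to be genuine in type $\widetilde C$.

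The associated variety of $I_{\check{\mathcal O}}$ is the closure of the Barbasch–Vogan dual $\mathcal O$ [BV2, BMSZ0]. An irreducible representation with infinitesimal character $\chi_{\check{\mathcal O}}$ is killed by $I_{\check{\mathcal O}}$ exactly when the variety of its annihilator lies in $\overline{\mathcal O}$.

The orbit $\mathcal O$ is zero if $\check{\mathcal O}=\emptyset$. Otherwise its Young diagram is that of $\mathcal O'$ with a new first column of length $N-N'$. There is one exception: if $\eta=-1$ and $r_1=r_2$, the resulting first two columns $(r_1-1,r_1+1)$ are replaced by $(r_1,r_1)$.

### 2.2. Theta lifts

Let $V,V'$ be spaces over $\mathbb D$ with opposite signs $\epsilon$, and put $W=\mathrm{Hom}_{\mathbb D}(V,V')$. Define $w^*$ by $\langle wv,v'\rangle'=\langle v,w^*v'\rangle$, so that $w^{**}=-w$. The action $(x,g)w=gwx^{-1}$ of $G\times G'$ preserves the symplectic form
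$$\{w_1,w_2\}=\epsilon\,\mathrm{tr}_{\mathbb R}(w_1^*w_2).$$

Let $\omega_{V,V'}$ be the smooth oscillator representation. Maximal compact subgroups $K,K'$ determine a Euclidean norm on $W$ and a unit vacuum vector $\phi_0$. Connected groups act through their Lie algebras. An orthogonal group acts so that its maximal compact subgroup fixes $\phi_0$. Orthogonal sums in either variable give tensor products, and
$$\omega_{V',V}\cong\omega_{V^-,V'}\cong\omega_{V,V'^-}\cong\overline{\omega_{V,V'}}. \tag{2}$$
The factor $\epsilon$ makes (2) hold; this is the identification $\omega_{\mathsf s,\mathsf s'}\cong\omega_{\mathsf s'^-,\mathsf s}$ used in [BMSZ2, §6.1]. Negating all the symplectic forms would only conjugate all the representations.

We identify $\mathfrak g^*$ with the possibly degenerate $(-\epsilon)$-Hermitian forms on $V$: for $\xi\in\mathfrak g$, the form $\langle\cdot,\xi\,\cdot\rangle$ corresponds to $X\mapsto\frac\epsilon2\mathrm{tr}_{\mathbb R}(X\xi)$. The moment maps, given by $Z\mapsto\frac12\{Zw,w\}$, are then
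$$\mu(w)=\langle w\,\cdot,w\,\cdot\rangle'\in\mathfrak g^*,\qquad \mu'(w)=-\langle w^*\cdot,w^*\cdot\rangle\in\mathfrak g'^*. \tag{3}$$

For an irreducible representation $\pi'$ of $G'$, let $\Theta(\pi')=(\omega_{V,V'}\widehat\otimes\pi')_{G'}$ be the Hausdorff coinvariants. We use four standard facts.

**(T1)** [Ho] $\Theta(\pi')$ is a Casselman–Wallach representation, and the natural map $\omega_{V,V'}\to\Theta(\pi')\widehat\otimes\pi'^\vee$ has dense image. A nonzero $\Theta(\pi')$ determines $\pi'$ among the irreducible representations of $G'$.

**(T2)** [Pr2] In the setting of (1), if $\pi'$ has infinitesimal character $\chi_{\check{\mathcal O}'}$, then $\Theta(\pi')$ has infinitesimal character $\chi_{\check{\mathcal O}}$.

**(T3)** [Li, LM] Suppose $\dim V'$ is at most the Witt index of $V$, and strictly less if $G$ is a real orthogonal group. Then $\Theta(1)$, when defined, is irreducible and unitarizable.

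**(T4)** (a) If $\det$ of $\mathrm O(V)$ occurs in $\omega_{V,V'}$, then $\dim V'\ge2\dim V$.
(b) Let $V$ be skew-Hermitian and let $V'$ have signature $(p,q)$ with $p-q\ge4$ even. If the trivial representation of $G$ occurs in $\omega_{V,V'}$, then $q\ge\dim V$.

Fact (T4) holds because the only $K$-type of a character that occurs must appear in the joint harmonics [Ho]. The bounds are read off from the lists of such $K$-types in [Ad, LPTZ].

### 2.3. Parameters

In [BMSZ1], a finite set of *painted bipartitions* $\tau$ is attached to $(\star,\check{\mathcal O})$. Each $\tau$ determines a space $V$ of type $\star$, and has a *descent* $\tau'$ attached to $(\star',\check{\mathcal O}')$. Thus $\tau$ determines a chain of spaces $V,V',V'',\dots$. The signatures of the Hermitian ones are written $(p,q)$, $(p',q')$, and so on. When $\check{\mathcal O}=\emptyset$, each group has exactly one $\tau$, and we put $V'=0$.

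In types $B,D$ with $N>0$, each $\tau$ has a *tail* [BMSZ1, §10.5]. This is a nonempty word $\mathsf s^i\mathsf r^j\mathsf c^u\mathsf d^v$ with $u,v\in\{0,1\}$. Let $x_\tau$ be its last letter, and put
$$(P,Q)=(2j+u+v,\ 2i+u+v),\qquad \varepsilon_\tau=1-v.$$
So $\varepsilon_\tau=0$ exactly when $x_\tau=\mathsf d$, that is, when $\mathsf d$ occurs in a first column of $\tau$.

We need only the following combinatorial facts [BMSZ1, Propositions 10.8, 10.9 and Corollary 10.10].

**(C1)** $\tau$ is determined by $\tau'$ and $V$, together with $\varepsilon_\tau$ in types $B,D$.

**(C2)** In types $C,\widetilde C$, if $r_1=r_2>0$, then $x_{\tau'}\ne\mathsf s$.

**(C3)** In types $B,D$, if $r_2>0$, then
$$(p,q)=(r_2-1,r_2-1)+(p'',q'')+(P,Q)=(N'-q''+P,\ N'-p''+Q).$$
If $r_2=r_3>0$ and $x_{\tau''}\neq\mathsf d$, the tail contains $\mathsf s$ or $\mathsf c$. In type $B$ with $r_2=0$, the tail contains $\mathsf s$ or $\mathsf c$ by its definition, and $(p,q)=(P,Q-1)$.

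**(C4)** In type $C^*$, if $r_2>0$, then $p\ge\dim V'-q''$ and $q\ge\dim V'-p''$. (Here $\tau''$ is $\tau$ with its two first columns deleted. They contain $N'-N''$ bullets, each contributing $\frac12$ to both $p$ and $q$.)

A *parameter* is a pair $\boldsymbol\tau=(\tau,\wp)$. Here $\wp$ is a set of pairs $(i,i+1)$ with $r_i-r_{i+1}$ positive and even, where $i$ is odd in types $C,\widetilde C$ and even in types $B,D$. In types $C^*,D^*$ we require $\wp=\emptyset$.

Put $\varepsilon_\wp=1$ if $(1,2)\in\wp$, and $\varepsilon_\wp=0$ otherwise. The descent of $\boldsymbol\tau$ is $\boldsymbol\tau'=(\tau',\wp')$, where $\wp'$ is obtained by discarding $(1,2)$ and lowering all indices by one. So $\wp'$ and $\varepsilon_\wp$ determine $\wp$.

Let $\mathcal P_G(\check{\mathcal O})$ be the set of parameters with group $G$. This is $\mathrm{PBP}^{\rm ext}_G(\check{\mathcal O})$ in [BMSZ2].

**(C5)** $\#\mathrm{Unip}_{\check{\mathcal O}}(G)$ is at most $2\,\#\mathcal P_G(\check{\mathcal O})$ in types $B,D$ with $N>0$, and at most $\#\mathcal P_G(\check{\mathcal O})$ otherwise.

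This is the upper bound in [BMSZ1, Theorem 2.27]. The factor $2$ comes from passing from $\mathrm{SO}(p,q)$ to $\mathrm O(p,q)$.

### 2.4. The statement

For $\check{\mathcal O}=\emptyset$, let $\pi_{\boldsymbol\tau}$ be $\det$ on $\mathrm O(0,1)$, the genuine character on $\widetilde{\mathrm{Sp}}_0(\mathbb R)$, and the trivial character otherwise. For $\check{\mathcal O}\ne\emptyset$, put
$$\pi_{\boldsymbol\tau}=\begin{cases}\Theta(\pi_{\boldsymbol\tau'})\otimes(1^{+,-})^{\varepsilon_\tau}&\text{in types }B,D,\\ \Theta(\pi_{\boldsymbol\tau'}\otimes\det^{\varepsilon_\wp})&\text{in types }C,\widetilde C,\\ \Theta(\pi_{\boldsymbol\tau'})&\text{in types }C^*,D^*.\end{cases}$$
Here $1^{+,-}$ is the quadratic character of $\mathrm O(p,q)$ equal to $1$ on reflections in positive lines and $-1$ on reflections in negative lines.

**Theorem 1** (Barbasch–Ma–Sun–Zhu). *Let $\check{\mathcal O}$ have good parity.*

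(a) *For every $\boldsymbol\tau\in\mathcal P_G(\check{\mathcal O})$, the representation $\pi_{\boldsymbol\tau}$ is irreducible, unitarizable, and lies in $\mathrm{Unip}_{\check{\mathcal O}}(G)$.*

(b) *In types $B,D$ with $N>0$, the map $(\boldsymbol\tau,e)\mapsto\pi_{\boldsymbol\tau}\otimes\det^e$ is a bijection $\mathcal P_G(\check{\mathcal O})\times\mathbb Z/2\to\mathrm{Unip}_{\check{\mathcal O}}(G)$. In all other cases, $\boldsymbol\tau\mapsto\pi_{\boldsymbol\tau}$ is a bijection $\mathcal P_G(\check{\mathcal O})\to\mathrm{Unip}_{\check{\mathcal O}}(G)$.*

**Corollary 2.** *All special unipotent representations, for orbits of any parity, are unitarizable. This holds for the groups above, for $\mathrm{GL}_n(\mathbb R)$ and $\mathrm{GL}_n(\mathbb H)$, and for $\mathrm U(p,q)$ and its $\det^{1/2}$ cover.*

## 3. A single theta lift

In Sections 3 and 4, fix $\check{\mathcal O}\neq\emptyset$ and put $r=r_1$. Let $V,V'$ be any spaces of the types and dimensions attached to $\check{\mathcal O},\check{\mathcal O}'$. Let $\pi'\in\mathrm{Unip}_{\check{\mathcal O}'}(G')$ be unitarizable, and put $\omega=\omega_{V,V'}$ and $\Pi=\Theta(\pi')$.

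By (T2), all coordinates of the infinitesimal characters of $\pi'$ and $\Pi$ have absolute value at most $(r-1)/2$.

**Proposition 3.** *If $\Pi\ne0$, then $\Pi$ is irreducible and lies in $\mathrm{Unip}_{\check{\mathcal O}}(G)$.*

*Proof.* **Step 1: the annihilator** (cf. [Pr1]). Let $w\in W_{\mathbb C}=\mathrm{Hom}(\mathbb C^N,\mathbb C^{N'})$. Put $e=w^*w$ and $e'=ww^*$, and suppose $e'\in\overline{\mathcal O'}$. Then $\operatorname{rk}e^{k+1}\le\operatorname{rk}e'^k$ for $k\ge0$.

By §2.1, these inequalities give all the rank conditions defining $\overline{\mathcal O}$, except for $\dim\ker e\ge r$ in the exceptional case. That condition follows from $\dim\ker e^2\ge2r$. Hence $e\in\overline{\mathcal O}$.

Let $f\in S(\mathfrak g_{\mathbb C})$ be homogeneous and vanish on $\mathcal O$. Let $\mathcal A$ be the Weyl algebra of $W$, and let $I'$ be the transpose of $I_{\check{\mathcal O}'}$, which kills $\pi'^\vee$. By the Nullstellensatz, some power $f^m\circ\mu$ is the symbol of an element $a\in I'\mathcal A$. After averaging, $a$ is $G'_{\mathbb C}$-invariant.

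By the first fundamental theorem of invariant theory, $a=\omega(u)$ for some $u\in U(\mathfrak g_{\mathbb C})$ with symbol $f^m$. Since $a\omega$ maps to zero in $\Pi\widehat\otimes\pi'^\vee$, the element $u$ kills $\Pi$. So the annihilator of $\Pi$ has variety inside $\overline{\mathcal O}$. In type $\widetilde C$, $\Pi$ is genuine because $\dim V'$ is odd. It remains to prove irreducibility.

**Step 2: doubling.** Put $V^\square=V\oplus V^-$, so that $\omega\widehat\otimes\bar\omega=\omega_{V^\square,V'}$. By (1) and (T3), the space $R$ of its $G'$-coinvariants is an irreducible unitarizable representation of the group of $V^\square$. By (T1), contraction with the inner product of $\pi'^\vee$ gives a $G\times G$-map $R\to\Pi\widehat\otimes\bar\Pi$ with dense image.

Use the Schrödinger model attached to the diagonal Lagrangian $L_0\subset V^\square$. Evaluation at $0$ is $G'$-invariant. The stabilizer of $L_0$ acts on it by a unitary character times $|\det|^{N'/2}$, where $\det$ is the determinant on the corresponding $N$-dimensional complex Lagrangian. This stabilizer has modulus $|\det|^{N-\eta}$.

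By (1), $R$ therefore embeds in a normalized degenerate principal series $I(-r/2)$. Taking Hermitian duals shows that $R$ is a quotient of $I(r/2)$. We obtain a $G\times G$-map with dense image
$$F:I(r/2)\longrightarrow\Pi\widehat\otimes\bar\Pi .$$

**Step 3: the boundary contributes nothing.** The space $I(r/2)$ consists of sections of a line bundle $\mathcal E$ on the variety of Lagrangians $L\subset V^\square$. The $G\times G$-orbits are indexed by the common dimension $k$ of $X_1=L\cap V$ and $X_2=L\cap V^-$. Let $I^\circ$ be the space of sections compactly supported in the open orbit $k=0$. We claim that $F(I^\circ)$ is dense.

If not, let $Y$ be the contragredient of the quotient by its closure. Then $I(r/2)\times Y$ carries a nonzero continuous invariant pairing supported on the boundary. Choose $L$ in its support with $k\ge1$ minimal. Let $H$ be the stabilizer of $L$, and let $\mathcal N^*$ be the conormal space to the orbit at $L$.

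Take the leading transverse derivative of the pairing and apply Frobenius reciprocity (Bruhat's method; see [KV]). For some $m\ge0$ this gives a nonzero functional on
$$\mathcal E_L\otimes S^m\mathcal N^*\otimes Y$$
which transforms under $H$ by $\delta_H=|\det\mathrm{Ad}_{\mathfrak h}|$.

In the first copy of $G$, let $U_1$ be the unipotent radical of the stabilizer of $X_1$. Let $a_y$, $y>0$, be the central element of a Levi factor acting by $y$ on $X_1$ and trivially on $X_1^\perp/X_1$. Both $U_1$ and $a_y$ lie in $H$. Put $\kappa=k$ if $\mathbb D=\mathbb R$, and $\kappa=2k$ if $\mathbb D=\mathbb H$.

Tangent vectors at $L$ are forms on $L$, and those tangent to the orbit are the forms vanishing on $X_1\times X_2$. Hence $U_1$ acts trivially on $\mathcal N^*$, as it does on $\mathcal E_L$, and
$$a_y|_{\mathcal N^*}=y,\qquad a_y|_{\mathcal E_L}=y^{\kappa(r+N-\eta)/2},\qquad \delta_H(a_y)=y^{\kappa(N-\kappa-\eta)}.$$
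So $Y$ has a nonzero $U_1$-invariant functional which transforms under $a_y$ by
$$\delta_H(a_y)^{1/2}\,y^{-\kappa(r+\kappa)/2-m}.$$
By the Harish-Chandra homomorphism, $\kappa(r+\kappa)/2+m$ is a signed sum of $\kappa$ coordinates of the infinitesimal character of $\Pi$. Such a sum is at most $\kappa(r-1)/2$. This contradiction proves the claim.

**Step 4: the open orbit.** The open orbit is the isometry group of $V$. Evaluation at $0$ in Step 2 is the inner product of $\omega$, so the diagonal $G$ acts trivially on $\mathcal E_{L_0}$. Thus $I^\circ=C_c^\infty(G)$, with genuine functions in type $\widetilde C$.

Let $M$ be the Harish-Chandra module of $\Pi^\vee$. By Step 3, the transpose of $F$ embeds $M\otimes\bar M$ equivariantly in the distributions on $G$. The image $f_{m,m'}$ of $m\otimes m'$ is $K$-finite and finite under the centre of $U(\mathfrak g_{\mathbb C})$, so it is analytic. The pairing $b(m,m')=f_{m,m'}(1)$ is $K$-invariant.

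Suppose $0\ne M_0\subsetneq M$ is a submodule. Counting dimensions in a $K$-isotypic component gives $0\ne m'\in\bar M$ with $b(M_0,m')=0$. For $0\ne m\in M_0$, the function $f_{m,m'}$ then vanishes to infinite order along $K$. Hence it is zero, contradicting injectivity. ∎

For $g\in G'$, let $e^{\pm t_i}$, $t_i\geq0$, be its singular values on $\mathbb C^{N'}$, and put $\Psi(g)=\prod_i(\cosh t_i)^{-1/2}$. Let $\Xi$ be Harish-Chandra's function on $G'$. For suitable continuous seminorms,
$$|\langle g\phi_1,\phi_2\rangle|\le\Psi(g)^N|\phi_1|\,|\phi_2|\ \text{ on }\omega,\qquad |\langle gv_1,v_2\rangle|\le\Xi(g)\Psi(g)^{1-r}|v_1|\,|v_2|\ \text{ on }\pi'. \tag{4}$$
The first bound is immediate in a Schrödinger model where a maximal split torus acts by dilations [Li]. For the second, embed $\pi'$ in a principal series. Its coefficients are then dominated by a spherical function whose parameter is the restriction of a Weyl conjugate of the infinitesimal character. That function is at most $\Xi(g)\,e^{\frac{r-1}2\sum t_i}$ [Wa, Lemma 3.6.7].

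**Proposition 4** (after [BMSZ2, §6]). *The integral*
$$\mathcal B(u_1,u_2)=\int_{G'}\langle gu_1,u_2\rangle\,dg,\qquad u_1,u_2\in\omega\widehat\otimes\pi',$$
*converges absolutely. It descends to a continuous, $G$-invariant, positive semidefinite form on $\Pi$.*

*Proof.* We may assume that $G'$ is infinite. Put $\nu=N'-1-\eta'\ge0$, so that $N=\nu+r+1$ by (1). The half sum of positive roots has coordinates at most $\nu/2$, so $\Psi^\nu=O(\Xi)$. Also $\Xi^2\Psi$ is integrable [Wa, §4.5]. By (4), the integrand is $O(\Xi\Psi^{N+1-r})=O(\Xi^2\Psi^2)$. This gives everything except positivity.

Split $V=V_1\oplus V_2$, where $N_2$ is the even one of $\nu,\nu+1$. Then $N_1\ge r$. Smooth coefficients of $\sigma_1=\omega_{V_1,V'}\otimes\pi'$ are $O(\Xi\Psi)$, and those of $\sigma_2=\omega_{V_2,V'}$ are $O(\Xi)$. So $\sigma_2$ is weakly contained in the regular representation, by [CHH] or, for $\mathrm O(1,1)$, by amenability.

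Now apply [HLS, Theorem A.5]. For unitary $\sigma_1$ and such $\sigma_2$, it states that $\int\langle gu,u\rangle\,dg\ge0$ for $u=\sum a_i\otimes b_i$, provided the $b_i$ are $K'$-finite and all $\langle ga_i,a_j\rangle\Xi(g)$ are integrable. These $u$ are dense. ∎

Thus $\Pi$ is a unitarizable member of $\mathrm{Unip}_{\check{\mathcal O}}(G)$ as soon as $\mathcal B\ne0$.

## 4. Gaussian beams

**Definition.** Let $\pi$ be an irreducible unitarizable representation of $G$, and let $\beta\in\mathfrak g^*$. A *beam at $\beta$* is a family $(v_t)_{t\ge1}$ of vectors in $\pi$ with two properties:

- Every continuous seminorm of $v_t$ grows at most polynomially in $t$.
- There is a real quadratic form $E\ge0$ on $\mathfrak g$ such that, for each $X\in\mathfrak g$,
$$\lim_{t\to\infty}e^{-it\beta(X)}\langle\exp(X/t)v_t,v_t\rangle=e^{-E(X)} .$$

The *rank* and *signature* of the beam are those of the form $\beta$ on $V$. If $G=\mathrm O(p,q)$, a *mirror* of the beam is a reflection in a non-isotropic line $\ell\subset\operatorname{rad}\beta$ which fixes every $v_t$. It is *positive* or *negative* according to the sign of $\ell$.

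Twisting by a quadratic character $\chi$ preserves beams. It preserves the mirrors on which $\chi=1$.

**Theorem 5.** *Let $\pi'$ have a beam at $\beta'$. Let $j:V'\to V$ be linear with $\langle j\,\cdot,j\,\cdot\rangle=\beta'$. Suppose that $\ker j$ is zero or is the line of a mirror of the beam.*

*Then $\Pi$ is a unitarizable member of $\mathrm{Unip}_{\check{\mathcal O}}(G)$. It has a beam at a form $\beta$ with*
$$\operatorname{rad}\beta=j(V')^\perp,\qquad (V/\operatorname{rad}\beta,\ \beta)\cong(\ker j)^\perp\subset V'.$$
*If $G$ is a real orthogonal group, this beam can be chosen to have a mirror in any given non-isotropic line of $j(V')^\perp$.*

*Proof.* Define $w\in W$ by $w^*=j$, and put $\beta=\mu(w)$. Then $\ker w=j(V')^\perp$, and the image $U=w(V)=(\ker j)^\perp$ is nondegenerate. By (3), $\beta$ is as described and $\mu'(w)=-\beta'$. Choose $K$ and $K'$ to contain the reflections in the statement.

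The integrand of $\mathcal B$ factors through the isometry group of $V'$, so we integrate over that group. The stabilizer $S$ of $w$ in it is trivial or is generated by the given mirror.

**Coherent states.** Let $T(z)$, $z\in W$, be the Heisenberg operators, with $T(z)T(z')=e^{\frac i2\{z,z'\}}T(z+z')$. Put $\phi_z=T(z)\phi_0$, so that $\langle\phi_z,\phi_0\rangle=e^{-|z|^2/4}$. For $h\in G\times G'$,
$$\langle h\phi_z,\phi_z\rangle=e^{\frac i2\{hz,z\}}\langle T(hz-z)h\phi_0,\phi_0\rangle, \tag{5}$$
$$|\langle h\phi_z,\phi_z\rangle|^2=c_W\int_We^{-|y-z|^2-|hy-z|^2}\,dy . \tag{6}$$
Formula (5) follows from $hT(z)h^{-1}=T(hz)$. Formula (6) is Moyal's identity, since the Wigner function of $\phi_z$ is a multiple of $e^{-|y-z|^2}$ [Fo].

Let $(v_t)$ be the given beam and put $u_t=\phi_{tw}\otimes v_t$. Fix $X\in\mathfrak g$ and put $x_t=\exp(X/t)$. We find the asymptotics of
$$\mathcal B(x_tu_t,u_t)=\int\langle(x_t,g)\phi_{tw},\phi_{tw}\rangle\,\langle gv_t,v_t\rangle\,dg. \tag{7}$$
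Since $S$ fixes $\phi_{tw}$ and $v_t$, the integrand is right $S$-invariant.

**The integral concentrates at $S$.** Put
$$\delta(g)^2=\min_{y\in W}\big(|y-w|^2+|gy-w|^2\big).$$
We claim that, with distance measured in $\mathrm{End}(V')$,
$$\delta(g)\ge c\min\big(1,\operatorname{dist}(g,S)\big)\quad\text{for some }c>0. \tag{8}$$

Suppose $\delta=\delta(g)$ is small, and let $y$ attain the minimum. Composing $y$ with a fixed right inverse $U\to V$ of $w$ gives a map $\iota_1:U\to V'$. Both $\iota_1$ and $\iota_2=g\iota_1$ are within $O(\delta)$ of the inclusion. If $U=V'$, then $g=\iota_2\iota_1^{-1}=1+O(\delta)$.

Otherwise let $e$ span $U^\perp$. The hyperplanes $\iota_iU$ have normal vectors $e_i=e+O(\delta)$ with $\langle e_i,e_i\rangle'=\langle e,e\rangle'$. Since $g$ is an isometry, $ge_1=\pm e_2$. So $g$ is within $O(\delta)$ of the identity or of the mirror. This proves (8).

Next,
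$$gyx_t^{-1}-tw=(gy-tw)x_t^{-1}+t(wx_t^{-1}-w),$$
and the last term is bounded. For large $t$ it follows that $|gyx_t^{-1}-tw|^2\ge\frac18|gy-tw|^2-C$, uniformly in $g$ and $y$. Insert this in (6) and complete the square:
$$|\langle(x_t,g)\phi_{tw},\phi_{tw}\rangle|^2\le Ce^{-t^2\delta(g)^2/8}\int_We^{-(|y|^2+|gy|^2)/8}\,dy .$$
By (6) again, the last integral is a constant times $|\langle g\phi_0,\phi_0\rangle|^2$. Hence
$$|\langle(x_t,g)\phi_{tw},\phi_{tw}\rangle|\le C\,\Psi(g)^Ne^{-t^2\delta(g)^2/16}. \tag{9}$$
The function $\Xi\Psi^{N+1-r}$ is integrable and $v_t$ grows polynomially. So by (4), (8) and (9), the part of (7) outside any fixed neighbourhood of $S$ is $O(e^{-c't^2})$ for some $c'>0$.

**The limit.** Near the identity write $g=\exp(Y/t)$. Put $Z=(X,Y)$ and $h=\exp(Z/t)$. Since $\{Z^2w,w\}=-\{Zw,Zw\}=0$, we have
$$\tfrac12t^2\{hw,w\}=t\beta(X)-t\beta'(Y)+O(1/t),\qquad t(hw-w)\to Yw-wX .$$
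Use this in (5). The phase $e^{-it\beta'(Y)}$ cancels the phase of $\langle gv_t,v_t\rangle$. So $e^{-it\beta(X)}$ times the integrand of (7) tends pointwise to $e^{-A(X,Y)}$, where
$$A(X,Y)=\tfrac14|Yw-wX|^2+E'(Y)$$
and $E'$ is the quadratic form of $(v_t)$.

The form $A$ is real and nonnegative. It is positive definite in $Y$, because $S$ is finite. By (8), (9) and $\|v_t\|\to1$, the integrand is dominated near the identity by $Ce^{-c''|Y|^2}$ for some $c''>0$. With compatible Haar measures, dominated convergence gives
$$t^{\dim G'}e^{-it\beta(X)}\,\mathcal B(x_tu_t,u_t)\ \longrightarrow\ \#S\int_{\mathfrak g'}e^{-A(X,Y)}\,dY=c_0\,e^{-E(X)} . \tag{10}$$
Here $c_0>0$, and $E(X)=\min_YA(X,Y)$ is a nonnegative quadratic form.

Taking $X=0$ shows that $\mathcal B\neq0$, so Propositions 3 and 4 give the first assertion. The Schwartz seminorms of $\phi_{tw}$ grow polynomially. By (10), the images of $c_0^{-1/2}t^{\dim G'/2}u_t$ in $\Pi$ form a beam at $\beta$. Finally, a reflection in $K$ whose line lies in $\ker w$ fixes $w$ and $\phi_0$, and hence fixes $u_t$. ∎

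The maps $j$ are supplied by linear algebra. Let $\beta'$ be a possibly degenerate form on a vector space of dimension $n'$, with the same symmetry as the form of $V$. Completing its radical to a hyperbolic space gives the following.

**(W−)** If $\beta'$ is skew-Hermitian of rank $a$, an injective isometry $j$ into $V$ exists when $\dim V\ge2n'-a$.

**(W+)** If $\beta'$ is Hermitian of signature $(a,b)$ and $V$ has signature $(p,q)$, an injective isometry $j$ exists when both entries of
$$(p-n'+b,\ q-n'+a)$$
are nonnegative. This pair is then the signature of the orthogonal complement of the image of $j$.

## 5. Beams restrict where a representation occurs

In this section $\check{\mathcal O}\ne\emptyset$, the spaces $V,V'$ are as in Section 3, and $\pi\in\mathrm{Unip}_{\check{\mathcal O}}(G)$ is unitarizable.

Suppose that $\pi$ occurs in $\omega_{V,V'}$ and that a quadratic twist $\pi\otimes\chi$ has a nonzero lift to a space $V^+$. Then $\bar\pi\otimes\chi$ occurs in $\omega_{V^+,V}$. Pairing the two occurrences and using (2), we see that
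$$\chi\ \text{ occurs in }\ \omega_{V,\,V'\oplus(V^+)^-}. \tag{11}$$

**Lemma 6.** *Let $G=\mathrm O(p,q)$ and let $\pi$ occur in $\omega_{V,V'}$. Let $\chi$ be a quadratic character such that $\pi\otimes\chi$ has a beam of rank $N'$ with a mirror $\sigma$. Then $\chi(\sigma)=1$.*

*Proof.* Otherwise $\sigma$ is a mirror of the same beam in $\pi\otimes\det$. Let $\ell$ be its line and $\beta$ the form of the beam. Let $V^+$ be the symplectic space attached to $(r_1,r_1,r_2,\dots)$. By (1),
$$\dim V^+=N+r_1-1=2(N-1)-N'.$$
By (W−), $(V/\ell,\beta)$ embeds in $V^+$. By Theorem 5, $\pi\otimes\det$ has a nonzero lift to $V^+$. By (11), $\det$ occurs with a symplectic space of dimension $2N-2$. This contradicts (T4a). ∎

**Lemma 7.** *Let $V$ be skew-Hermitian and let $\pi$ have a beam of signature $(a,b)$. If $\pi$ occurs in $\omega_{V,V'}$, where $V'$ has signature $(p',q')$, then $q'\ge b$.*

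*Proof.* Put $n=\dim V$. Let $V^+$ have signature $(n-b,m)$, with $m$ large and $\dim V^+\equiv\dim V'\pmod2$. This space is attached to $\check{\mathcal O}$ with a long row of good parity added.

By (W+) and Theorem 5, $\pi$ has a nonzero lift to $V^+$. By (11), the trivial character occurs with a space of signature $(p'+m,\ q'+n-b)$. Now (T4b) gives $q'+n-b\ge n$. ∎

## 6. Proof of Theorem 1

Fix a parameter $\boldsymbol\tau$ with spaces $V,V',V''$. Call a beam at $\beta$ *full* if $(V/\operatorname{rad}\beta,\beta)\cong V'$. Call $\boldsymbol\tau$ *balanced* if it has type $C$ or $\widetilde C$ and $r_1=r_2>0$.

In types $B,D$ with $N>0$, put $\Pi_{\boldsymbol\tau}=\pi_{\boldsymbol\tau}\otimes(1^{+,-})^{\varepsilon_\tau}$. This is $\Theta(\pi_{\boldsymbol\tau'})$, or the trivial character if $\check{\mathcal O}=\emptyset$.

### Part (a)

We prove (a), together with the following statements, by induction on the number of rows of $\check{\mathcal O}$.

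1. If $\boldsymbol\tau$ is not balanced, then $\pi_{\boldsymbol\tau}$ has a full beam.
2. If $\boldsymbol\tau$ is balanced, then $\pi_{\boldsymbol\tau}$ has a beam of signature $(p'-1,q')$. If moreover $x_{\tau'}=\mathsf d$, it also has one of signature $(p',q'-1)$.
3. In types $B,D$ with $N>0$, $\Pi_{\boldsymbol\tau}$ has a full beam with a positive mirror if $x_\tau\ne\mathsf s$. It has a full beam with a negative mirror if $x_\tau\in\{\mathsf s,\mathsf d\}$.

The definition of $(P,Q)$ gives:

($*$) If $x_\tau\ne\mathsf s$, then $P\ge1$. If $x_\tau\in\{\mathsf s,\mathsf d\}$, then $Q\ge1$. If the tail contains $\mathsf s$ or $\mathsf c$, then $Q\ge1$, and $Q\ge2$ when in addition $x_\tau\in\{\mathsf s,\mathsf d\}$.

*Initial cases: $\check{\mathcal O}=\emptyset$, or type $B$ with $r_2=0$.* Here $V'=0$, and $\pi_{\boldsymbol\tau}$ is a quadratic character in $\mathrm{Unip}_{\check{\mathcal O}}(G)$. A constant unit vector is a full beam at $0$. In type $B$, $\Pi_{\boldsymbol\tau}$ is trivial, so every reflection is a mirror. Statement 3 follows from $(p,q)=(P,Q-1)$ and ($*$).

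*Types $B,D$ with $r_2>0$.* By (C3) and (W+), beams of $\pi_{\boldsymbol\tau'}$ of signatures
$$(p'',q''),\qquad(p''-1,q''),\qquad(p'',q''-1)$$
give injective maps $j$ whose complements have the respective signatures
$$(P,Q),\qquad(P,Q-1),\qquad(P-1,Q),$$
provided the entries are nonnegative. Theorem 5 then gives (a) and statement 1. It also gives a positive mirror if the first entry is positive, and a negative mirror if the second is. There are three cases.

- If $r_2>r_3$, the first beam exists by induction, and ($*$) gives statement 3.
- If $r_2=r_3$ and the tail contains $\mathsf s$ or $\mathsf c$, the second beam exists. By ($*$) it can be used, and it gives statement 3.
- Otherwise $r_2=r_3$ and $x_{\tau''}=\mathsf d$ by (C3), so the second and third beams both exist. For a tail $\mathsf r^k$, use the complement $(2k-1,0)$. For a tail $\mathsf r^k\mathsf d$, use the complements $(2k+1,0)$ and $(2k,1)$.

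*Type $C^*$.* Apply Theorem 5 to a full beam of $\pi_{\boldsymbol\tau'}$. An injective $j$ exists by (C4) and (W+), or trivially if $V'=0$.

*Type $D^*$, and types $C,\widetilde C$ with $r_1>r_2$.* The representation being lifted has a full beam. By (W−), an injective $j$ exists if $V'=0$ or $N-N'\ge N'-N''$. For $V'\neq0$ this inequality reads $r_1+1\ge r_2-1$ in type $D^*$. In types $C,\widetilde C$ it reads $r_1-1\ge r_2+1$, which holds by parity. Apply Theorem 5.

*The balanced case.* Here $\varepsilon_\wp=0$, and $x_{\tau'}\neq\mathsf s$ by (C2). Since $1^{+,-}$ is trivial on positive reflections, statement 3 gives a full beam of $\pi_{\boldsymbol\tau'}$ with a positive mirror. If $x_{\tau'}=\mathsf d$, then $\pi_{\boldsymbol\tau'}=\Pi_{\boldsymbol\tau'}$ also has a full beam with a negative mirror.

Take either beam, and let $\ell$ be the line of its mirror. By (1), $N=2(N'-1)-N''$. So (W−), applied to $V'/\ell$, gives a map $j$ with kernel $\ell$. Theorem 5 gives (a) and a beam with the signature of $\ell^\perp$, which proves statement 2. This completes the induction.

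### Part (b)

By (C5) it suffices to prove injectivity. We use induction again, the case $\check{\mathcal O}=\emptyset$ being clear.

*Types $B,D$.* Suppose $\pi_{\boldsymbol\tau_1}\cong\pi_{\boldsymbol\tau_2}\otimes\det^e$. Then
$$\Pi_{\boldsymbol\tau_1}\cong\Pi_{\boldsymbol\tau_2}\otimes\chi,\qquad \chi={\det}^e\,(1^{+,-})^{\varepsilon_{\tau_1}+\varepsilon_{\tau_2}}.$$
Both $\Pi_{\boldsymbol\tau_i}$ occur in $\omega_{V,V'}$. By Lemma 6, $\chi$ is trivial on every mirror that statement 3 provides for either of them.

If some $x_{\tau_i}=\mathsf d$, there are mirrors of both signs, so $e=0$ and $\varepsilon_{\tau_1}=\varepsilon_{\tau_2}$. Otherwise $\varepsilon_{\tau_1}=\varepsilon_{\tau_2}=1$, and any one mirror gives $e=0$.

Hence $\Theta(\pi_{\boldsymbol\tau_1'})\cong\Theta(\pi_{\boldsymbol\tau_2'})$. By (T1) and induction, $\boldsymbol\tau_1'=\boldsymbol\tau_2'$. By (C1), $\boldsymbol\tau_1=\boldsymbol\tau_2$.

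*Type $C^*$.* The space $V'$ is determined by its dimension. Apply (T1), induction and (C1).

*Types $C,\widetilde C,D^*$.* Suppose $\pi_{\boldsymbol\tau_1}\cong\pi_{\boldsymbol\tau_2}$. By statements 1 and 2, this representation has a beam whose signature has second entry $q_1'$. It occurs in $\omega_{V,V_2'}$, so Lemma 7 gives $q_2'\ge q_1'$. By symmetry, $V_1'=V_2'$.

Now (T1) shows that the two representations being lifted are isomorphic. By induction, $\boldsymbol\tau_1'=\boldsymbol\tau_2'$ and $\varepsilon_{\wp_1}=\varepsilon_{\wp_2}$. (In type $D^*$, or if $V'=0$, both $\varepsilon_{\wp_i}$ vanish by definition.) By (C1), $\boldsymbol\tau_1=\boldsymbol\tau_2$. ∎

### Proof of Corollary 2

The deduction is the same as in [BMSZ2]. For general linear groups, special unipotent representations are unitarily induced from characters [Vo]. For the other groups, [BMSZ1, Theorems 2.16 and 2.20] shows that each special unipotent representation is obtained by normalized parabolic induction from some $\pi_{\rm b}\otimes\pi_{\rm g}$. Here $\pi_{\rm b}$ is a special unipotent representation of a general linear group, up to a unitary character of a double cover, and $\pi_{\rm g}$ is special unipotent of good parity.

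For unitary groups, $\pi_{\rm g}$ is a unitarizable derived functor module [BV1, Tr]. In all other cases it is unitarizable by Theorem 1. Passing between $\mathrm{SO}(p,q)$ and $\mathrm O(p,q)$ by induction and restriction preserves both unitarizability and the property of being special unipotent. ∎

## References

- [Ad] J. Adams, *The theta correspondence over $\mathbb R$*, in Harmonic Analysis, Group Representations, Automorphic Forms and Invariant Theory, World Scientific, 2007.
- [AAM] J. Adams, N. Arancibia, P. Mezo, *Equivalent definitions of Arthur packets for real classical groups*, Mem. Amer. Math. Soc., 2024.
- [ABV] J. Adams, D. Barbasch, D. Vogan, *The Langlands Classification and Irreducible Characters for Real Reductive Groups*, Birkhäuser, 1992.
- [AIMV] J. Adams, A. Ionov, L. Mason-Brown, D. Vogan, *The unitarity of Arthur packets for real reductive groups*, arXiv:2606.01609.
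- [BMSZ0] D. Barbasch, J.-J. Ma, B. Sun, C.-B. Zhu, *On the notion of metaplectic Barbasch–Vogan duality*, Int. Math. Res. Not., 2023.
- [BMSZ1] D. Barbasch, J.-J. Ma, B. Sun, C.-B. Zhu, *Special unipotent representations of real classical groups: counting and reduction*, arXiv:2205.05266.
- [BMSZ2] D. Barbasch, J.-J. Ma, B. Sun, C.-B. Zhu, *Special unipotent representations of real classical groups: construction and unitarity*, arXiv:1712.05552.
- [BV1] D. Barbasch, D. Vogan, *Weyl group representations and nilpotent orbits*, in Representation Theory of Reductive Groups, Birkhäuser, 1983.
- [BV2] D. Barbasch, D. Vogan, *Unipotent representations of complex semisimple groups*, Ann. of Math. 121 (1985).
- [CZ] R. Chen, J. Zou, *Big theta equals small theta generically*, arXiv:2309.06343.
- [CHH] M. Cowling, U. Haagerup, R. Howe, *Almost $L^2$ matrix coefficients*, J. Reine Angew. Math. 387 (1988).
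- [DM] D. Davis, L. Mason-Brown, *Hodge theory, intertwining functors, and the Orbit Method for real reductive groups*, arXiv:2503.14794.
- [Fo] G. Folland, *Harmonic Analysis in Phase Space*, Princeton, 1989.
- [GT] W. T. Gan, S. Takeda, *A proof of the Howe duality conjecture*, J. Amer. Math. Soc. 29 (2016).
- [HLS] M. Harris, J.-S. Li, B. Sun, *Theta correspondences for close unitary groups*, in Arithmetic Geometry and Automorphic Forms, International Press, 2011.
- [He] H. He, *Nonvanishing of a certain sesquilinear form in the theta correspondence*, Represent. Theory 5 (2001).
- [Ho] R. Howe, *Transcending classical invariant theory*, J. Amer. Math. Soc. 2 (1989).
- [KV] J. Kolk, V. S. Varadarajan, *On the transverse symbol of vectorial distributions and some applications to harmonic analysis*, Indag. Math. 7 (1996).
- [KR] S. Kudla, S. Rallis, *On first occurrence in the local theta correspondence*, in Automorphic Representations, L-functions and Applications, de Gruyter, 2005.
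- [Li] J.-S. Li, *Singular unitary representations of classical groups*, Invent. Math. 97 (1989).
- [LPTZ] J.-S. Li, A. Paul, E.-C. Tan, C.-B. Zhu, *The explicit duality correspondence of $(\mathrm{Sp}(p,q),\mathrm O^*(2n))$*, J. Funct. Anal. 200 (2003).
- [LM] H. Y. Loke, J.-J. Ma, *Invariants and K-spectrums of local theta lifts*, Compos. Math. 151 (2015).
- [NV] P. Nelson, A. Venkatesh, *The orbit method and analysis of automorphic forms*, Acta Math. 226 (2021).
- [Pr1] T. Przebinda, *Characters, dual pairs, and unitary representations*, Duke Math. J. 69 (1993).
- [Pr2] T. Przebinda, *The duality correspondence of infinitesimal characters*, Colloq. Math. 70 (1996).
- [Tr] P. Trapa, *Annihilators and associated varieties of $A_{\mathfrak q}(\lambda)$ modules for $\mathrm U(p,q)$*, Compos. Math. 129 (2001).
- [Vo] D. Vogan, *The unitary dual of $\mathrm{GL}(n)$ over an archimedean field*, Invent. Math. 83 (1986).
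- [Wa] N. Wallach, *Real Reductive Groups I, II*, Academic Press, 1988, 1992.
- [Yu] S. Yu, *Special unipotent representations and the coadjoint orbit method*, arXiv:2607.20144.
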